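\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A note on the number of faces of a centrally symmetric polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai's conjecture predicts that a centrally symmetric $d$-dimensional convex polytope has at least $3^d$ faces. Without assuming any further symmetry, we prove that it has at least $5.766^{d/2}>2.401^d$ faces. The conjecture itself remains open.
\end{abstract}
\maketitle

Throughout this note, $d\ge1$ and $C\subset\R^d$ is a convex polytope such that
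\begin{enumerate}
    \item $C$ is invariant under $x\mapsto -x$, and
    \item the origin is an interior point of $C$.
\end{enumerate}
Its vertex set is $V=-V$, and its polar is $C^\circ=\{x: v\cdot x\le1\text{ for all }v\in V\}$.

We fix the following conventions for counting.
\begin{defn}
Both $\emptyset$ and $C$ are faces of $C$. The \emph{rank} of a face $G$ is $\rk G=\dim G+1$, and $A\vee B$ is the smallest face containing $A$ and $B$. We let $N(C)$ be the number of nonempty faces, which is also the number of faces other than $C$. For faces $G\subseteq G'$, we let $\Phi(G,G')$ be the number of maximal chains in the interval $[G,G']$.
\end{defn}

The problem goes back to Kalai \cite{kalai}.
\begin{conj}[Kalai]
\label{conj:kalai}
Every such polytope satisfies $N(C)\ge3^d$.
\end{conj}

Stanley \cite{stanley} settled the simple and simplicial cases. The conjecture holds for $d\le4$ \cite{SWZ} and for $d=5$ \cite{five,kitamura}. Chambers and Portnoy \cite{CP}, and independently Sanyal and Winter \cite{SW}, proved it for polytopes symmetric about all coordinate hyperplanes.

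For general $C$, the first improvement on the base $2$ is due to Bondarenko and Poliakova \cite{BP}. They bound the number of complete flags in terms of $N(C)^4$, and deduce $N(C)>2.01^d$ from results of Kuperberg \cite{kuperberg} and Winter \cite{winter}. OpenAI's proof of the symmetric Mahler conjecture \cite{openai}, together with \cite{winter}, gives at least $2^dd!$ flags, and this raises their base to $(12\sqrt3)^{1/4}\approx2.135$. They also remark, without giving the argument, that a refinement reaches $2.4^d$.

Here is our main result.
\begin{thm}
\label{thm:main}
Every centrally symmetric $d$-dimensional convex polytope $C$ satisfies
$$N(C)\ge5.766^{d/2}>2.401^d.$$
\end{thm}

This falls short of Conjecture~\ref*{conj:kalai}, and it exceeds the figure announced in \cite{BP} only slightly. We know of no proof in the literature of a base above $2.14$. Our proof does not assume the Mahler conjecture. In place of complete flags, it counts chains which may begin and end at any rank:
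$$S(C)=\sum_{G\subseteq G'\ne C}\frac{2^{k}}{k!}\,\Phi(G,G'),\qquad k=\rk G'-\rk G.$$
An entropy argument will show that $S(C)\le(d+1)^2N(C)^2$. The geometric half of the proof is the following inequality.
\begin{thm}
\label{thm:chains}
We have $S(C)\ge5.766^d$.
\end{thm}

Several ingredients are borrowed. Lemma~\ref*{lem:coupling} is a dual form of \cite[Proposition C]{BP}, which draws on \cite{alon}. A quadratic bound for flags, with no constant specified, is announced in \cite{BP}; Lemma~\ref*{lem:pairs} is the precise form that we need. The method behind Lemmas~\ref*{lem:mass}(a) and~\ref*{lem:weighted} (a conformal map, high powers, and a count of feasible bases) is the one used for a constant weight in \cite{openai}. The conformal map for a general weight is that of Gross \cite{gross}. Lemma~\ref*{lem:baran} is a case of an inequality of Baran \cite{baran}. Counting flags through pulling triangulations that depend on a linear functional is Winter's idea \cite{winter}.

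\medskip

We start with the combinatorial half. Write $H$ for Shannon entropy. Let $X_0\subset\dots\subset X_n$ be a uniformly random maximal chain in an interval of the face lattice. Given $X_j$, the parts below and above $X_j$ are independent and uniform, so the sequence is a Markov chain. For $0<j<n$ there is exactly one other face strictly between $X_{j-1}$ and $X_{j+1}$. Substituting it for $X_j$ is called the \emph{swap} at $j$. Swaps permute the maximal chains, so they preserve the distribution.

\begin{lem}
\label{lem:coupling}
If $n\ge1$, there is a random pair $(U,J)$, with $U$ distributed as $X_1$ and $J$ as $X_{n-1}$, such that $U\not\subseteq J$ always and
$$H(J\mid U)\ge H(J)-\log n.$$
\end{lem}
\begin{proof}
The case $n=1$ is trivial. Otherwise, swap at $n-1,n-2,\dots,1$ in turn, obtaining faces $X'_{n-1},\dots,X'_1$. We have $X'_{n-1}\not\subseteq X_{n-1}$ and $X_j\vee X_j'=X'_{j+1}$ for $j<n-1$. By descending induction $X_1'\not\subseteq X_{n-1}$. So there is at least one coupling with $U\not\subseteq J$.

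Let $p$ and $q$ be the laws of $X_1$ and $X_{n-1}$. By the minimax theorem, the largest value of $H(U,J)$ over such couplings is the infimum, over positive weights $\alpha_U,\beta_J$, of
\begin{equation}
\label{eq:dual}
\log\sum_J\beta_JZ_J-\E\log\alpha_U-\E\log\beta_J,\qquad Z_J=\sum_{U\not\subseteq J}\alpha_U.
\end{equation}
Put $c_U=\min\{Z_J:U\not\subseteq J\}$. We claim that $\sum_U\alpha_U/c_U\le n$. Start with $G=X_n$, and choose a coatom $J\not\supseteq G$ with $Z_J$ least. Every atom $U\subseteq G$ outside $J$ has $c_U=Z_J$, so together these atoms contribute at most $1$. Replace $G$ by $G\cap J$ and repeat. After at most $n$ rounds we reach $X_0$, which proves the claim.

Jensen's inequality and the claim give $\E\log(\alpha_U/(c_Up_U))\le\log n$. The coupling found above gives $\E\log Z_J\ge\E\log c_U$. Finally, $\log\sum_J\beta_JZ_J\ge\E\log(\beta_JZ_J/q_J)$. Thus \eqref{eq:dual} is at least $H(U)+H(J)-\log n$.
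\end{proof}

\begin{lem}
\label{lem:pairs}
Let $[G,G']$ be an interval of rank $n$. The number of pairs of faces $(A,B)$ with $A\cap B=G$ and $A\vee B=G'$ is at least
$$\frac{\Phi(G,G')}{(\lfloor n/2\rfloor+1)!\,\lceil n/2\rceil!}\ \ge\ \frac1{(n+1)^2}\cdot\frac{2^n}{n!}\,\Phi(G,G').$$
Consequently $S(C)\le(d+1)^2N(C)^2$.
\end{lem}
\begin{proof}
Let $X_0,\dots,X_n$ be a uniform maximal chain of $[G,G']$. Put $\gamma_\ell=\prod_{j=1}^\ell(\lfloor j/2\rfloor+1)=(\lfloor \ell/2\rfloor+1)!\lceil \ell/2\rceil!$. For $0\le i\le k\le n$ and $\ell=k-i$, we will construct random faces $A,B$ such that, for some $p+q=\ell$ with $|p-q|\le1$,
\begin{enumerate}
\item $(A\cap B,A,A\vee B)$ is distributed as $(X_i,X_{i+p},X_k)$,
\item $(A\cap B,B,A\vee B)$ is distributed as $(X_i,X_{i+q},X_k)$,
\item $H(A,B)\ge H(X_i,\dots,X_k)-\log\gamma_\ell$.
\end{enumerate}
The case $(i,k)=(0,n)$ gives the first bound. The second follows from $\binom n{\lfloor n/2\rfloor}\ge2^n/(n+1)$, and summing it over all intervals gives the bound on $S(C)$.

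We use induction on $\ell$, taking $A=B=X_i$ when $\ell=0$. For $\ell\ge1$ and $0\le j<\ell$, put
$$\delta_j=H(X_{i+j+1}\mid X_{i+j},X_k)-H(X_{i+j}\mid X_i,X_{i+j+1}).$$
This sequence is nonincreasing. Indeed, if $t+2\le k$ and the swap at $t+1$ produces $X'_{t+1}$, then $X_{t+2}=X_{t+1}\vee X'_{t+1}$. By the Markov property,
\begin{align*}
H(X_{t+2}\mid X_{t+1},X_k)&=H(X_{t+2}\mid X_t,X_{t+1},X_k)\\
&\le H(X'_{t+1}\mid X_t,X_k)=H(X_{t+1}\mid X_t,X_k).
\end{align*}
So the first term of $\delta_j$ is nonincreasing, and dually the subtracted term is nondecreasing. Let $m=\lfloor\ell/2\rfloor$. Since $\ell-m-1\le m$, either $\delta_m\le0$ or $\delta_{\ell-m-1}\ge0$. Reversing the order of the lattice exchanges these two cases, so we may assume that $\delta_m\le0$.

Take the pair $(A,B')$ constructed for $(i+1,k)$, named so that $B'$ is distributed as $X_{i+m+1}$. Put $X'=A\cap B'$ and $Y=A\vee B'$. Draw $X$ from the conditional law of $X_i$ given $X_{i+1}=X'$. Conditionally on $(X,B')$, the face $X'$ is then distributed as the atom of a uniform maximal chain of $[X,B']$, an interval of rank $m+1$. Draw a coatom $B$ of this interval from the conditional law of $J$ given $U=X'$ in Lemma~\ref*{lem:coupling}. Both draws use fresh randomness.

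As $X'\not\subseteq B$, we have $X'\cap B=X$ and $X'\vee B=B'$. Hence $A\cap B=X$ and $A\vee B=Y$. By the Markov property, $(X,A,Y)$ is distributed as $(X_i,X_{k-m},X_k)$, and $(X,B,B',Y)$ as $(X_i,X_{i+m},X_{i+m+1},X_k)$. This gives (1) and (2).

Now expand $H(A,B',X,B)$ in two ways, using that $(A,B)$ determines $X$ and $Y$:
\begin{align*}
H(A,B)&=H(A,B')+H(X\mid X')+H(B\mid X,X',B')-H(B'\mid A,B)\\
&\ge H(A,B')+H(X\mid X')+H(B\mid X,B')-\log(m+1)-H(B'\mid B,Y)\\
&=H(A,B')+H(X_i\mid X_{i+1})-\log(m+1)-\delta_m.
\end{align*}
Since $\delta_m\le0$, property (3) follows from the induction hypothesis.
\end{proof}

We turn to the geometric half. We will often use the following observation. If the cones spanned by a family of bases $J$ of $\R^k$ have disjoint interiors, and $w_v\ge0$ are weights, then
\begin{equation}
\label{eq:cones}
\sum_J|\det J|\prod_{v\in J}w_v\le k!\,\vol\conv\bigl(\{0\}\cup\{w_vv\}_v\bigr).
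\end{equation}
This holds because the simplices with vertices $0$ and $w_vv$, $v\in J$, do not overlap.

We also need a classical fact (see \cite[\S\S10, 11, 15]{chirka}). Let $f$ be a proper holomorphic map from an open subset of $\mathbb C^k$ to a ball about the origin of $\mathbb C^m$, or to $\mathbb C^m$. Let $\mathbb B$ be the unit ball of $\mathbb C^k$, and put
$$\Theta(R)=\frac1{R^{2k}\vol\mathbb B}\int_{\|f\|<R}\ \sum_{|I|=k}\Bigl|\det\Bigl(\frac{\partial f_i}{\partial z_j}\Bigr)_{i\in I}\Bigr|^2.$$
This is the volume ratio of the image of $f$, counted with multiplicity. By Lelong's theorem it is nondecreasing in $R$. Its limit at $0$ is the multiplicity of the image at the origin, which is at least $M^k$ if $f$ vanishes to order $M$ at some point. If $f$ is a polynomial map of degree at most $M$ on $\mathbb C^k$, its limit at infinity is the degree of the image, which is at most $M^k$.

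\begin{defn}
Let $t_1,\dots,t_m$ be real affine functions on $\R^k$, extended to $\mathbb C^k$, whose gradients span $\R^k$. Let $\Psi$ be holomorphic near the closed unit disc and injective on it, and let $D$ be the image of the open disc. Call $I\subseteq\{1,\dots,m\}$ a \emph{basis} if the corresponding gradients form one. For a basis $I$, choose independent uniform angles $\theta_i$ and solve $t_i(z)=\Psi(e^{\mathrm i\theta_i})$, $i\in I$. Let $P_I^+$ be the probability that $t_j(z)\in\overline D$ for all $j\notin I$. Define $P_I^-$ in the same way with $D$ in place of $\overline D$.
\end{defn}

\begin{lem}
\label{lem:mass}
\textup{(a)} If the $t_i$ are linear and $\Psi(0)=0$, then $\sum_IP_I^+\ge1$.

\noindent\textup{(b)} If $\Psi(w)=w$, then $\sum_IP_I^-\le1$.
\end{lem}
\begin{proof}
Let $\Omega=\{z:t_i(z)\in D\text{ for all }i\}$ and $f_i=(\Psi^{-1}\circ t_i)^M$. Then $f$ maps $\Omega_M=\{z\in\Omega:\|f(z)\|<1\}$ properly to the unit ball. Only bases contribute to $\Theta(1)$. For a basis $I$, use the coordinates $w_i=\Psi^{-1}(t_i(z))$, $i\in I$, and substitute $\zeta_i=w_i^M$. This gives
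$$\Theta(1)=M^k\sum_IP_I(M).$$
Here $P_I(M)$ is the probability that the solution of $t_i(z)=\Psi(|\zeta_i|^{1/M}e^{\mathrm i\theta_i})$, $i\in I$, lies in $\Omega_M$, where $\zeta$ is uniform in $\mathbb B$ and independent of the uniform angles $\theta_i$. As $M\to\infty$, this solution converges to the one in the definition. Fatou's lemma therefore gives
$$P_I^-\le\liminf_M P_I(M)\le\limsup_M P_I(M)\le P_I^+.$$
In case (a), $f$ vanishes to order $M$ at $0$, so $\Theta(1)\ge M^k$. In case (b), $f$ is a proper polynomial map of degree $M$, so $\Theta(1)\le M^k$.
\end{proof}

\begin{lem}
\label{lem:baran}
If the $t_i$ are nonconstant and $W=\{y\in\R^k:|t_i(y)|<1\text{ for all }i\}$, then
$$k!\int_W\vol\conv\Bigl\{\frac{\pm\nabla t_i}{\sqrt{1-t_i(y)^2}}\Bigr\}\,dy\le(2\pi)^k.$$
\end{lem}
\begin{proof}
Discard repetitions, so that $t_i\ne\pm t_j$ for $i\ne j$, and take $\Psi(w)=w$. Triangulate the boundary of the convex hull. Each simplex is given by a basis $I$ and a choice of signs. It lies in a supporting hyperplane $\{p:p\cdot u=1\}$, and $z=y+\mathrm iu$ satisfies $|t_j(z)|\le1$ for all $j$, with equality for $j\in I$. Substituting $t_i(y)=\cos\theta_i$ shows that the left side is at most $(2\pi)^k\sum_IP_I^+$.

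It remains to see that $P_I^+=P_I^-$. For $j\notin I$, write $t_j=c+\sum_{i\in I}c_it_i$. If $|c+\sum c_ie^{\mathrm i\theta_i}|=1$ on a set of positive measure, then this holds identically. Comparing Fourier coefficients, only one of $c$ and the $c_i$ is nonzero. So $t_j$ is constant or equal to some $\pm t_i$, which we have excluded. Lemma~\ref*{lem:mass}(b) finishes the proof.
\end{proof}

\begin{lem}
\label{lem:weighted}
Let $\rho$ be a positive, even, continuous, integrable function on $(-s,s)$ which tends to infinity at $\pm s$. For $y$ in the interior of $sC^\circ$, put $K(y)=\conv\{\rho(v\cdot y)v:v\in V\}$. Then
$$d!\int_{sC^\circ}\vol K(y)\,dy\ge\Bigl(2\int_{-s}^s\rho\Bigr)^d.$$
\end{lem}
\begin{proof}
Let $L=\int\rho$. Define an even $2\pi$-periodic function $\xi$ by $\int_{\xi(\theta)}^s\rho=L\theta/\pi$ for $0\le\theta\le\pi$. It is $C^1$, its derivative is negative on $(0,\pi)$, and $\xi(\pi-\theta)=-\xi(\theta)$. If $\theta$ is uniform, then $\xi(\theta)$ has density $\rho/L$.

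Suppose first that $\xi=\sum a_n\cos n\theta$ is real analytic, and let $\Psi(w)=\sum a_nw^n$. Only odd $n$ occur. For $0<\theta<\pi$, the conjugate function is
$$\operatorname{Im}\Psi(e^{\mathrm i\theta})=\frac{\sin\theta}\pi\int_0^\pi\frac{\xi(\varphi)-\xi(\theta)}{\cos\varphi-\cos\theta}\,d\varphi>0.$$
So $\Psi$ maps the unit circle injectively to a Jordan curve. By the argument principle it maps the disc conformally onto
$$D=\{t+\mathrm iu:|t|<s,\ |u|<\lambda(t)\},$$
where $\lambda$ is even, positive and real analytic on $(-s,s)$, and tends to $0$ at $\pm s$.

Apply Lemma~\ref*{lem:mass}(a) to the functions $z\mapsto v\cdot z$, taking one $v$ from each antipodal pair. Write $z=y+\mathrm iu$, and absorb the sign of $v\cdot u$ into $v$. We obtain
\begin{equation}
\label{eq:feasible}
(2L)^d\le\int_{sC^\circ}\sum_J|\det J|\prod_{v\in J}\rho(v\cdot y)\,dy,
\end{equation}
where $J\subset V$ runs over the bases whose constraints are all tight at some vertex of $\{u:v\cdot u\le\lambda(v\cdot y)\text{ for all }v\in V\}$.

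For almost every $y$, no further constraint is tight at such a vertex. Otherwise, by analyticity, some $v'=\sum_{v\in J}c_vv$ in $V\setminus J$ would satisfy $\lambda(v'\cdot y)=\sum c_v\lambda(v\cdot y)$ identically. If two coefficients are nonzero, a mixed second derivative shows that $\lambda$ is affine, which is false. If just one is, then $v'\in-J$ and the two sides have opposite signs. Thus the bases $J$ span the normal cones of distinct vertices, and \eqref{eq:cones} and \eqref{eq:feasible} prove the lemma in this case.

In general, replace $\xi$ by its Poisson integral $\xi_R$, $R<1$. It is analytic and has the same symmetries. Its derivative is negative on $(0,\pi)$, being the Poisson integral of the odd function $\xi'$. Also $\xi_R\to\xi$ in $C^1$ as $R\to1$. So the corresponding weights $\rho_R$, extended by zero, converge to $\rho$ pointwise, and hence in $L^1$ by Scheff\'e's lemma. Now \eqref{eq:feasible} holds for $\rho_R$, with bases whose cones do not overlap. Changing $\rho_R$ to $\rho$ in the integrand changes the integral by $O(\|\rho_R-\rho\|_1)$. Apply \eqref{eq:cones} and let $R\to1$.
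\end{proof}

We use this lemma for one particular weight.
\begin{defn}
\label{defn:stadium}
Put $a=2.383$, $r=1/\pi$ and $s=a+r$. Let $\rho(t)=1$ for $|t|\le a$, and
$$\rho(t)=\Bigl(1-\frac{(|t|-a)^2}{r^2}\Bigr)^{-1/2}\qquad\text{for }a<|t|<s.$$
\end{defn}
Then $\int\rho=2a+\pi r=5.766$. Note that $C\subseteq K(y)$. Note also that, for $|t|<s$, the condition $|\eta|\le1/\rho(t)$ is equivalent to
\begin{equation}
\label{eq:stadium}
|\eta|\le1\quad\text{and}\quad|t|\le a+r\sqrt{1-\eta^2}.
\end{equation}

Fix a generic $y$. For each nonempty proper face $E$ of $K(y)$, let $v(E)$ maximize $|v\cdot y|$ among those $v\in V$ with $\rho(v\cdot y)v\in E$. Pulling these points triangulates $\partial K(y)$. The simplices correspond bijectively to the chains $E_1\subset\dots\subset E_d$ of faces of $K(y)$, with $\dim E_j=j-1$, in which the point chosen from $E_j$ is never in $E_{j-1}$. For such a simplex, put $v_j=v(E_j)$ and $t_j=v_j\cdot y$, so that $|t_1|<\dots<|t_d|$. Let $k$ be the number of $j$ with $|t_j|<a$.

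For $j\le k$, the face $E_j$ is spanned by vertices of $C$. Since $C\subseteq K(y)$, it is a face of $C$. A vertex $v$ of $C$ in $E_j$ lies on $\partial K(y)$, so $\rho(v\cdot y)=1$. Hence $v_j$ maximizes $|v\cdot y|$ over all vertices of $E_j$.

For an even function $\chi\ge0$ on $(-a,a)$, define
$$\mathcal M(\chi)=\int_{sC^\circ}\ \sum_{\text{simplices}}|\det(v_1,\dots,v_d)|\prod_{j\le k}\chi(t_j)\prod_{j>k}\rho(t_j)\,dy.$$
Thus $\mathcal M(1)=d!\int\vol K(y)\,dy$.

\begin{lem}
\label{lem:decomposition}
Let $0<h<a$. If $\chi(t)=1/(\pi\sqrt{h^2-t^2})$ for $|t|<h$, and $\int_h^a\chi=2$, then $\mathcal M(\chi)\le2^dS(C)$.
\end{lem}
\begin{proof}
Fix a chain $E_1\subset\dots\subset E_k=G'$ of faces of $C$, where $G'=\emptyset$ if $k=0$. We bound the contribution of the simplices which begin with this chain. The restriction $y'$ of $y$ to $\lin G'$ determines $v_1,\dots,v_k$, and $|\det(v_1,\dots,v_d)|\,dy=dt_1\cdots dt_d$. We integrate in three stages.

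\emph{The variables with $|t_j|>a$.} Put $n=d-k$ and fix $y'$. We claim that, for almost every $y'$, the sum over all sets $I=\{v_{k+1},\dots,v_d\}$ of the integrals $\int\prod_{j>k}\rho(t_j)\,dt_j$ is at most $2^n$. This is trivial for $n=0$, so let $n\ge1$.

Let $\{p:p\cdot x=1\}$ be the hyperplane of $E_d$. Then $|v\cdot x|\le1/\rho(v\cdot y)$ for all $v\in V$. So each pair $(\eta,t)=(v\cdot x,v\cdot y)$ satisfies \eqref{eq:stadium}, and $x$ lies in the $n$-dimensional face $F$ of $C^\circ$ dual to $G'$. Change the signs of the members of $I$ to get a set $J$ on which $v\cdot y>0$. For $v\in J$ we can write
$$v\cdot x=\cos\theta_v,\qquad v\cdot y=a+r\sin\theta_v,\qquad0<\theta_v<\pi.$$
The data $(J,\theta)$ determine $I$ and $y$, and $\rho(v\cdot y)\,|d(v\cdot y)|=r\,d\theta_v$. Now change variables from $\theta$ to $x$. Writing $\bar v$ for the gradient of $x\mapsto v\cdot x$ on $F$, our sum is at most
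\begin{equation}
\label{eq:bulk}
r^n\int_F\ \sum_J\bigl|\det(\bar v)_{v\in J}\bigr|\prod_{v\in J}\bigl(1-(v\cdot x)^2\bigr)^{-1/2}dx.
\end{equation}
Here $J$ runs over the bases modulo $\lin G'$ whose constraints are all tight at some vertex of
$$\bigl\{y:\ y|_{\lin G'}=y',\quad v\cdot y\le a+r\sqrt{1-(v\cdot x)^2}\ \text{ for }v\in V\setminus\lin G'\bigr\}.$$

For almost every $(y',x)$, no further constraint is tight at such a vertex. To see this, write another vertex of $C$ as $v'=g+\sum_{v\in J}c_vv$ with $g\in\lin G'$. If $g\ne0$, then for each $x$ tightness is a nontrivial affine condition on $y'$. If $g=0$, it is an analytic equation in $x$. This equation is not an identity, by the argument of Lemma~\ref*{lem:weighted} with $\lambda(t)=a+r\sqrt{1-t^2}$.

So the bases $J$ span the normal cones of distinct vertices. By \eqref{eq:cones} and Lemma~\ref*{lem:baran}, the quantity \eqref{eq:bulk} is at most $(2\pi r)^n=2^n$, as claimed.

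\emph{The variables with $h<|t_j|<a$.} Let $i$ be the number of $j$ with $|t_j|<h$, and put $G=E_i$, with $G=\emptyset$ if $i=0$. The map
$$y'\longmapsto(y'|_{\lin G},t_{i+1},\dots,t_k)$$
is injective. Indeed, the extensions of a functional from $\lin E_{j-1}$ to $\lin E_j$ form a line. The vertices of $E_j$ outside $E_{j-1}$ lie strictly on one side of $\lin E_{j-1}$. So the maximum and the minimum of the functional on these vertices are strictly monotone along that line. Now $t_j$ is this maximum if it is positive, and this minimum if it is negative, so $t_j$ determines the extension.

Since $h<|t_{i+1}|<\dots<|t_k|<a$, integrating $\prod\chi(t_j)$ over these variables gives at most $4^{k-i}/(k-i)!$. There are $\Phi(G,G')$ choices for the chain from $G$ to $G'$.

\emph{The variables with $|t_j|<h$.} Fix $G$, and sum over the chains $E_1\subset\dots\subset E_i=G$. The remaining variable is a functional $y''$ on $\lin G$ with $|v\cdot y''|<h$ at every vertex $v$ of $G$. For fixed $y''$, the simplices $\{v_1,\dots,v_i\}$ which occur belong to one pulling triangulation of $G$, and each determines its chain. By \eqref{eq:cones}, and Lemma~\ref*{lem:baran} for the functions $v\cdot y''/h$, the total is at most $2^i$.

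Multiplying the three bounds, the pair $G\subseteq G'$ contributes at most
$$2^{d-k}\cdot\frac{4^{k-i}}{(k-i)!}\,\Phi(G,G')\cdot2^i=2^d\,\frac{2^{k-i}}{(k-i)!}\,\Phi(G,G').\qedhere$$
\end{proof}

No single function of this form is everywhere at least $1$. We get around this by choosing $h$ at random.

\begin{lem}
\label{lem:random}
There are a random $h\in(0,a)$ and functions $\chi_h$ as in Lemma~\ref*{lem:decomposition} such that $\E\log\chi_h(t)\ge0$ for almost every $t\in(0,a)$.
\end{lem}
\begin{proof}
Let $b=\sqrt e/\pi$, so that $0.5248<b<0.5249$. Choose $h\in(0,b)$ with $h^2/b^2$ uniform. Put
\begin{align*}
Q(z)&=0.607+0.152z+0.069z^2+0.04z^3+0.132z^4,\\
\mu(h)&=\int_h^bQ(t^2/b^2)\,dt.
\end{align*}
Define $\chi_h(t)=Q(t^2/b^2)$ for $h<t<b$, and $\chi_h(t)=(2-\mu(h))/(a-b)$ for $b<t<a$. Then $\int_h^a\chi_h=2$.

Let $0<t<b$ and $z=t^2/b^2$. Since $\log(\pi b)=\frac12$,
\begin{align*}
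\E\log\chi_h(t)&=z\log Q(z)-\frac12\int_z^1\bigl(1+\log(w-z)\bigr)\,dw\\
&=z\log Q(z)-\frac{1-z}2\log(1-z).
\end{align*}
So we need $Q(z)$ to be at least
\begin{align*}
(1-z)^{\frac{1-z}{2z}}&=\exp\Bigl(-\frac12+\sum_{n\ge1}\frac{z^n}{2n(n+1)}\Bigr)\\
&=e^{-1/2}\Bigl(1+\frac z4+\frac{11z^2}{96}+\frac{25z^3}{384}+\cdots\Bigr).
\end{align*}
The coefficients of this series are positive and sum to $1$. Their first four partial sums are less than $0.607$, $0.759$, $0.828$ and $0.868$. These are the first four partial sums of the coefficients of $Q$, and the fifth is $1$. Summation by parts gives the required inequality.

Now let $b<t<a$. We have $0\le\mu\le\mu(0)<0.37$ and
$$\E\mu=b\int_0^1u^2Q(u^2)\,du<0.25904\,b<0.136.$$
Since $0\le Q\le1$, the function $\mu$ is $1$-Lipschitz, and so $\operatorname{Var}\mu\le\operatorname{Var}h=b^2/18<0.01531$. Taylor's theorem gives
$$\E\log(2-\mu)\ge\log1.864-\frac{0.01531}{2\cdot1.63^2}>\log1.8585>\log(a-b).\qedhere$$
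\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref*{thm:chains}]
By Lemma~\ref*{lem:random} and Jensen's inequality, $\E\prod_{j\le k}\chi_h(t_j)\ge1$ for almost every $y$ and every simplex. Hence $\mathcal M(1)\le\E\,\mathcal M(\chi_h)$. Lemmas~\ref*{lem:weighted} and~\ref*{lem:decomposition} now give
$$(2\cdot5.766)^d\le\mathcal M(1)\le\E\,\mathcal M(\chi_h)\le2^dS(C).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:main}]
The $m$-fold product $C^m$ is centrally symmetric, has dimension $md$, and has $N(C)^m$ nonempty faces. By Theorem~\ref*{thm:chains} and Lemma~\ref*{lem:pairs},
$$5.766^{md}\le S(C^m)\le(md+1)^2N(C)^{2m}.$$
Take $2m$-th roots and let $m\to\infty$.
\end{proof}

We close with two remarks on the method. First, the bound $2^dd!$ on complete flags could not replace Theorem~\ref*{thm:chains} in an argument valid for all relatively complemented graded lattices. Let $j=\lceil0.103d\rceil$ and $n=d-1+2j$. Take the subsets of an $n$-element set whose sizes lie between $j$ and $n-j$, and adjoin a least and a greatest element. This lattice is relatively complemented and has rank $d+1$. For large $d$ it has $n!/(j!)^2>2^dd!$ maximal chains, but fewer than $2.31^d$ elements.

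Second, the cross-polytope has $S(C)=7^d$. So no improvement of Theorem~\ref*{thm:chains} can take this argument past the base $\sqrt7$, and Conjecture~\ref*{conj:kalai} will need a further idea.

\begin{thebibliography}{99}

\bibitem{alon}
N. Alon, N. Cesa-Bianchi, C. Gentile, S. Mannor, Y. Mansour, and O. Shamir, \emph{Nonstochastic multi-armed bandits with graph-structured feedback}, SIAM J. Comput. \textbf{46} (2017), 1785--1826.

\bibitem{baran}
M. Baran, \emph{Complex equilibrium measure and Bernstein type theorems for compact sets in $\mathbb R^n$}, Proc. Amer. Math. Soc. \textbf{123} (1995), 485--494.

\bibitem{BP}
A. Bondarenko and D. Poliakova, \emph{Flags, faces and Kalai's $3^d$ conjecture}, arXiv:2612.40105.

\bibitem{CP}
G. R. Chambers and E. Portnoy, \emph{A note on Kalai's $3^d$ conjecture}, Electron. J. Combin. \textbf{33} (2026), no.~3, P3.24.

\bibitem{chirka}
E. M. Chirka, \emph{Complex analytic sets}, Kluwer, Dordrecht, 1989.

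\bibitem{five}
J. A. De Loera, E. Fang, S. Guo, J. Lu, S. Morales, Y. Yao, and H. Zheng, \emph{A short certified proof of Kalai's $3^d$ conjecture in dimension five}, arXiv:2612.32282.

\bibitem{gross}
R. Gross, \emph{A conformal Skorokhod embedding}, Electron. Commun. Probab. \textbf{24} (2019).

\bibitem{kalai}
G. Kalai, \emph{The number of faces of centrally-symmetric polytopes}, Graphs Combin. \textbf{5} (1989), 389--391.

\bibitem{kitamura}
K. Kitamura, \emph{Lean proof of Kalai's $3^d$ conjecture in dimension five}, manuscript, October 2026.

\bibitem{kuperberg}
G. Kuperberg, \emph{From the Mahler conjecture to Gauss linking integrals}, Geom. Funct. Anal. \textbf{18} (2008), 870--892.

\bibitem{openai}
OpenAI, \emph{The symmetric Mahler conjecture and its equality cases}, preprint, September 2026, github.com/openai/math.

\bibitem{SWZ}
R. Sanyal, A. Werner, and G. M. Ziegler, \emph{On Kalai's conjectures concerning centrally symmetric polytopes}, Discrete Comput. Geom. \textbf{41} (2009), 183--198.

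\bibitem{SW}
R. Sanyal and M. Winter, \emph{Kalai's $3^d$ conjecture for unconditional and locally anti-blocking polytopes}, Proc. Amer. Math. Soc. \textbf{153} (2025), 279--290.

\bibitem{stanley}
R. P. Stanley, \emph{On the number of faces of centrally-symmetric simplicial polytopes}, Graphs Combin. \textbf{3} (1987), 55--66.

\bibitem{winter}
M. Winter, \emph{A relation between Mahler volume and flag number for convex polytopes}, arXiv:2610.09990.

\end{thebibliography}

\end{document}
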